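# The minimax regret of batched nonparametric contextual bandits, without logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Ma determined the regret of two-armed nonparametric contextual bandits with $M$ batches up to factors polynomial in $M$ and $\log T$. We remove all these factors. The minimax regret is $\Theta(T^{(1-\gamma)/(1-\gamma^M)})$, with constants independent of $T$ and $M$, for both fixed and adaptive batch sizes. The result extends to smoothness above one under a standard regularity condition. For $K$ arms we determine the regret up to constants for every $M$ outside a window of width $O(1+\log\log\log K)$. A power of $\log K$ is unavoidable below this window and disappears above it.

## 1. Problem and results

### 1.1 Setting

Let $(X_t,Y_t^1,\dots,Y_t^K)$, $t\le T$, be i.i.d. The context $X_t$ has law $\mu$ with support $\mathcal X\subset[0,1]^d$. The reward $Y_t^a\in[0,1]$ has conditional mean $f_a(X_t)$. Put
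$$\Delta_a=\max_bf_b-f_a,\qquad \Delta(x)=\min\{\Delta_a(x):\Delta_a(x)>0\},$$
with $\min\emptyset=\infty$.

A policy sees $X_t$, plays $A_t$, and earns $Y_t=Y_t^{A_t}$. Its regret is $\mathbb E\sum_{t\le T}\Delta_{A_t}(X_t)$. Policies may be randomized.

An *$M$-batch policy* has a grid $0=t_0\le t_1\le\dots\le t_M=T$. The rewards in $(t_{i-1},t_i]$ are revealed only at time $t_i$. The grid is *fixed* if it is chosen in advance, and *adaptive* if $t_i$ may depend on the observations up to $t_{i-1}$. The fully online problem is the case $M\ge T$.

Fix $\beta>0$ and $0\le\alpha\le d/\beta$. Write $\mathbb B(x,w)$ for a closed Euclidean ball. We assume the following.

**(A1) Smoothness.** For each $a$ and $x\in\mathcal X$ there is a polynomial $P$ of degree less than $\beta$ with $|f_a(y)-P(y)|\le L|y-x|^\beta$ for all $y\in\mathcal X$.

**(A2) Margin.** $\mu(\Delta\le\delta)\le D\delta^\alpha$ for all $\delta>0$.

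**(A3) Regularity.** The law $\mu$ has a density bounded by $\bar c$. There are sets $S_a\subset\mathcal X$ such that almost every $x$ lies in $S_a$ for some $a$ with $\Delta_a(x)=0$, and
$$\mu\{y\in S_a\cap\mathbb B(x,w):\Delta_a(y)\le\Delta_a(x)+2Lw^\beta\}\ge c_0w^d\qquad(x\in S_a,\ 0<w\le1).$$

For $\beta\le1$, (A1) is the usual Hölder condition. In that case (A3) holds with $S_a=\mathcal X$ under the density assumptions of [JM24, JM25, PR13], so we assume nothing beyond those papers.

For $\beta>1$, (A3) follows from the assumptions of Hu, Kallus and Mao [HKM22]. They require a density bounded above and below on $\mathcal X$, and that each region $\{\Delta_a=0\}$ fill a fixed fraction of every small ball centred in it. One takes $S_a$ to be that region.

Let $R^*(T,M,K)$ be the minimax regret of $M$-batch policies with adaptive grids over this class. Set
$$p=2+\frac d\beta,\qquad \gamma=\frac{1+\alpha}{p}=\frac{\beta(1+\alpha)}{2\beta+d}<1,\qquad h_M=\frac{1-\gamma}{1-\gamma^M}.$$

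All constants, including those in $\asymp$ and $O(\cdot)$, depend only on $d,\alpha,\beta,L,D,c_0,\bar c$. They never depend on $T$, $M$ or $K$. As usual, the lower bounds need a nondegenerate class: $\bar c\ge2$, $c_0$ small in terms of $d$, and $D$ large in terms of $d,\alpha,\beta,L$.

### 1.2 Best previous results

For $K=2$, $\beta\le1$ and $0<\alpha\beta\le1$, Jiang and Ma [JM24] proved the upper bound $C(\log T)^2T^{h_M}$ for $M=O(\log T)$. Their lower bounds are $cT^{h_M}$ for fixed grids and $cM^{-C}T^{h_M}$ for adaptive grids. They posed the logarithmic gap and the dependence on $K$ as open problems.

Their sequel [JM25] gives, for $K=2$, $\beta\le1$ and $0\le\alpha\le d/\beta$,
$$cM^{-4}\,T^{h_M}\le R^*\le CM(\log T)\,T^{h_M}.$$

For $\beta=1$ and $\alpha\le1$, Arya [A25] gives the upper bound $CKM(\log T)^\gamma T^{h_M}$. That paper uses an arm-by-arm margin condition, which is equivalent to (A2) for bounded $K$.

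In the online problem, Perchet and Rigollet [PR13] proved the upper bound $C(K\log K)^\gamma T^{1-\gamma}$ for $\beta\le1$. For $K=2$ this matches the lower bound of [RZ10]. For $\beta>1$, [HKM22] obtained $T^{1-\gamma}$ up to powers of $\log T$.

### 1.3 New results

Define
$$\lambda_0=K,\qquad\lambda_{j+1}=\max(1,\log\lambda_j),\qquad M^*=\log_{1/\gamma}\log(eT/K).$$
Thus $\lambda_1\asymp\log K$, and $\lambda_3=\log\log\log K$ for large $K$.

**Theorem 1.** There is a constant $C_0$ such that the following hold for all $T\ge K\ge2$ and $M\ge1$, with $h=h_M$.

* **(a)** $cK^{1-h}T^h\le R^*(T,M,K)\le C(K\log K)^{1-h}T^h$.
* **(b)** If $M\le M^*-C_0\lambda_3$, then $R^*(T,M,K)\asymp(K\log K)^{1-h}T^h$.
* **(c)** If $M\ge M^*+C_0\lambda_3$, then $R^*(T,M,K)\asymp K^\gamma T^{1-\gamma}$.

The upper bounds are attained with fixed grids. When $\alpha\beta\le1$, the lower bounds hold with $\mu$ uniform on $[0,1]^d$.

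In particular, for two arms,
$$\boxed{R^*(T,M,2)\asymp T^{\frac{1-\gamma}{1-\gamma^M}}\quad\text{uniformly in }T\text{ and }M.}$$

This closes the gaps in both the upper and the lower bounds of [JM24, JM25]. It shows that adaptive grids gain at most a constant factor. Since $h_M-(1-\gamma)=h_M\gamma^M$, the two-armed online rate is attainable if and only if $M\ge\log_{1/\gamma}\log T-O(1)$.

Part (c) also improves the online results. In our range of $\alpha$, it removes the $\log K$ of [PR13] and the powers of $\log T$ of [HKM22], with a matching lower bound.

**Theorem 2.** Let $\bar\gamma=1-1/p$, $T\ge K$, and $M\ge\log_{1/\bar\gamma}\log(eT/K)+C\lambda_3$. There is one fixed-grid policy, not depending on $\alpha$ or $D$, whose regret is $O(K^\gamma T^{1-\gamma})$ for every $\alpha\in[0,d/\beta]$.

With $O(\log\log T)$ batches, [JM25] adapts to $\alpha$ at the price of a factor $(\log\log T)^5\log T$. Theorem 2 makes this price constant. Their result also covers the constant-gap case $\alpha=\infty$, which we do not treat.

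One gap remains in Theorem 1. For unbounded $K$ and $|M-M^*|<C_0\lambda_3$, our bounds may differ by a factor of order at most $(\log K)^\gamma$.

### 1.4 Ideas and credit

Elimination algorithms pay a logarithm because a mistaken elimination is permanent. Our policy never eliminates an arm permanently.

When moving from accuracy $\varepsilon'$ to accuracy $\varepsilon$, it spends about a fraction $u^{-p}$ of its time on arms whose estimated gap is $O(u\varepsilon')$, for each $u=1,2,4,\dots$. This suffices to re-estimate those arms to accuracy $u\varepsilon$. The cost is summable over $u$ because $p>1+\alpha$. Errors do not accumulate, because a failure at level $u$ is caused either by fresh noise or by a much rarer failure at a higher level in the previous epoch.

Continued sampling of apparently bad arms is in the spirit of inverse gap weighting [AL99, SX22]. Gap-dependent confidence levels appear in [AB09]. We select arms by a quantile version of median elimination [EMM06], with an iterated-logarithm schedule as in [AAAK17, JSXC19]. The eigenvalue test for local polynomials follows [AT07].

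The lower bound uses the bumps of [AT07, RZ10], superposed at several scales as in [JM24], and the reference-grid method of [GHRZ19]. Geometric weights on the batches remove the loss in $M$. A truncated likelihood argument produces the $\log K$.

## 2. Upper bounds

The policy maintains a *state* $(\ell_1,\dots,\ell_K,v,g)$ of functions on $[0,1]^d$. Here $\ell_a$ is a lower estimate of $f_a$, $g(x)$ is a recommended arm, and $v(x)$ is a lower estimate of $f_{g(x)}(x)$.

An *epoch* starts from an old state $(\ell',v',g')$ with a deterministic accuracy parameter $\varepsilon'\le1$. It produces a new state with parameter $\varepsilon\le\varepsilon'$. It uses $r$ batches, where
$$1\le r\le r^*:=\min\{j\ge1:\lambda_j=1\}.$$
An epoch consists of *trials*, and a trial consists of *probes*.

The *levels* of an epoch are the numbers $u\in\{1,2,4,\dots\}$ with $u\varepsilon\le1$. At level $u$, arm $a$ is *eligible* on the set
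$$E_a(u)=\{x:v'(x)-\ell'_a(x)\le Hu\varepsilon'\}.$$
The constant $H$ is chosen last, and no other constant of the algorithm depends on it.

In Sections 2.1 and 2.2 we condition on the old state, fix a level $u$, and write
$$\delta=u\varepsilon,\qquad w=\delta^{1/\beta},\qquad\nu=2p.$$

### 2.1 Probes

Fix a partition of $\mathbb R^d$ into cubes of side $4w$. For a cube $Q$, let $\Phi(x)\in[0,1]^q$ list the $q$ monomials of degree less than $\beta$, in the coordinates that map $Q$ onto the unit cube. By (A1), each $f_a$ is within $L'\delta$ of a polynomial $\theta^\top\Phi$ on $Q\cap\mathcal X$, where $L'=L(4\sqrt d)^\beta$.

A probe lasts
$$N_u=\lceil C_1\delta^{-p}\log(4u)\rceil$$
time steps, with $C_1\ge1$. Note that $N_uw^d\ge C_1\delta^{-2}\log(4u)$. Before the probe, each cube nominates one arm. If $X_t$ falls in a cube that nominated $a$, the policy plays $a$ when $X_t\in E_a(u)$, and plays $g'(X_t)$ otherwise.

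Consider a cube $Q$ with nominee $a$. Let $I$ be the set of times in the probe with $X_t\in Q\cap E_a(u)$, and let $\Sigma=\sum_{t\in I}\Phi(X_t)\Phi(X_t)^\top$. The probe is *valid* in $Q$ if
$$\Sigma\succeq\kappa\max(|I|,N_uw^d)\,\mathrm{Id}.$$

If it is valid, its *output* on $Q$ is $F=\hat P-B_0\delta$. Here $\hat P$ is the least-squares polynomial fitted to $(X_t,Y_t)_{t\in I}$, and $B_0=1+L'(1+q/\kappa)$. Otherwise $F=-\infty$.

Call the probe *accurate* in $Q$ if $f_a-2B_0\delta\le F\le f_a$ on $Q\cap\mathcal X$. Given the past, the law of the output in $Q$ depends only on the nominee of $Q$.

**Lemma 1.** The constants $\kappa$ and $C_1$ can be chosen so that, in every cube $Q$ meeting $\mathcal X$:

1. For $z\ge0$ and $x\in Q\cap\mathcal X$, $\ \mathbb P(F(x)>f_a(x)+z\varepsilon)\le0.01(u+z)^{-\nu-1}$.
2. $\mathbb P(\text{valid but not accurate})\le0.01$.
3. If $\mu(Q\cap E_a(u))\ge c_0w^d/2$, then $\mathbb P(\text{valid})\ge0.99$.

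*Proof.* We begin with part 3. A nonzero polynomial vanishes on a null set. By compactness of the unit sphere, on the unit cube we therefore have
$$\sup_{|\theta|=1}\mathrm{Leb}\{|\theta^\top\Phi|\le y\}\to0\qquad(y\to0).$$
Since $\mu$ has bounded density, there is a constant $y_0>0$ with $\mu(Q\cap\{|\theta^\top\Phi|\le y_0\})\le c_0w^d/4$ for all unit $\theta$. Hence
$$\mathbb E\Sigma\succeq\kappa_1N_uw^d\,\mathrm{Id},\qquad\kappa_1=c_0y_0^2/4.$$

Also $\mathbb E|I|\le\bar c4^dN_uw^d$ and $\mathbb E\|\Sigma-\mathbb E\Sigma\|_F^2\le q^2\mathbb E|I|$. For large $C_1$, the inequalities of Markov and Chebyshev give, with probability at least $0.99$,
$$|I|\le200\bar c4^dN_uw^d,\qquad\Sigma\succeq\tfrac12\kappa_1N_uw^d\,\mathrm{Id}.$$
This proves part 3 with $\kappa=\kappa_1/(400\bar c4^d)$, which does not depend on $C_1$.

Now condition on contexts for which the probe is valid, and let
$$\zeta=\Sigma^{-1}\sum_{t\in I}\Phi(X_t)(Y_t-f_a(X_t)).$$
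The error in approximating $f_a$ by a polynomial changes the fit by at most $q|I|L'\delta\|\Sigma^{-1}\|\le qL'\delta/\kappa$. Thus
$$|\hat P-f_a|\le(B_0-1)\delta+\|\zeta\|_1\quad\text{on }Q\cap\mathcal X.$$

The squared weights in the $j$th coordinate of $\zeta$ sum to $(\Sigma^{-1})_{jj}\le(\kappa N_uw^d)^{-1}$. For $y\ge1$ and large $C_1$, Hoeffding's inequality gives
$$\mathbb P(\|\zeta\|_1>y\delta)\le2q\exp\!\big(-2\kappa C_1q^{-2}y^2\log(4u)\big)\le0.01(uy)^{-\nu-1},$$
because $y^2\log(4u)\ge\log(4uy)$. Take $y=1+z/u$ for part 1 and $y=1$ for part 2. ∎

### 2.2 Trials

A trial draws a uniform random shift of the partition. In each cube it also draws $q$ independent uniform points $y_1,\dots,y_q$, called *anchors*. The *score* of a probe in that cube is $\sum_lF(y_l)$.

The trial has $r$ rounds, one in each batch of the epoch. Set $k_0=K$ and, for $1\le j\le r$,
$$k_j=\Big\lceil\frac{K}{(8^j\lambda_{r-j})^2}\Big\rceil,\qquad n_j=\lceil C_2\,j4^j\lambda_{r-j+1}\rceil,\qquad\tau_j=0.8+0.15\cdot2^{-j}.$$
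The $k_j$ are nonincreasing, and $k_r=1$.

Each cube enters round $j$ with a list of $k_{j-1}$ arms. The round consists of $k_{j-1}n_j$ probes, and the cube nominates each listed arm in $n_j$ of them. It then ranks the arms by their $\lceil\tau_jn_j\rceil$th largest score and keeps the top $k_j$. The last remaining arm is the *winner*.

At a point $x$, the trial returns:

* $F_a(x)$, the output of the first probe of arm $a$, for each $a$;
* $b(x)$, the winner in the cube containing $x$;
* $V(x)$, the $\lceil n_r/2\rceil$th largest value at $x$ among the winner's outputs in round $r$.

We will need the bound
$$\sum_{j=1}^rn_j\sqrt{Kk_{j-1}}\le CK\lambda_r.\tag{1}$$
The first term is $O(K\lambda_r)$. For $j\ge2$ we have $\sqrt{Kk_{j-1}}\le K/(8^{j-1}\lambda_{r-j+1})+\sqrt K$. So the other terms total $O(K\sum_jj2^{-j}+\sqrt K\,r4^r\lambda_1)$. This is $O(K)$, because $r\le r^*$ and $r^*$ is the iterated-logarithm count $\log^*K$.

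**Lemma 2.** For large $C_2$, there are constants $B\ge1$ and $c_1>0$ such that the following hold for every $x\in\mathcal X$ and every arm $a$.

1. For $z\ge0$, each of the events $\{F_a(x)>f_a(x)+z\varepsilon\}$ and $\{V(x)>f_{b(x)}(x)+z\varepsilon\}$ has probability at most $(u+z)^{-\nu-1}$.
2. Suppose $G\subset\mathcal X\cap\mathbb B(x,w)\cap E_a(u)$ has $\mu(G)\ge c_0w^d/2$, and $\Delta_a\le(1+2L)\delta$ on $G$. Then
$$\mathbb P\big(\min(F_a(x),V(x))\ge f_a(x)-B\delta\big)\ge c_1.$$

*Proof of part 1.* The claim for $F_a$ is Lemma 1(1). Put $\rho=0.01(u+z)^{-\nu-1}$. If $V(x)$ overshoots by more than $z\varepsilon$, then some arm in round $r$ has at least half of its outputs overshooting by that much. This has probability at most $K(4\rho)^{n_r/2}$. That is at most $4\rho$, since $4\rho\le1/25$ and $n_r\ge C_2\lambda_1$.

*Proof of part 2.*

**Good anchors.** With probability at least $2^{-d}$, the cube $Q$ containing $x$ contains $\mathbb B(x,w)$. Then $G$ fills at least a fraction $c_2=c_0/(2\bar c4^d)$ of its volume.

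The determinant of $(\Phi(y_1),\dots,\Phi(y_q))$ is a fixed nonzero polynomial in the rescaled anchors. So there is a constant $c_3>0$ such that, with probability at least $c_2^q/2$, all anchors lie in $G$ and the determinant has absolute value at least $c_3$. Condition on such a shift and such anchors.

**A good arm wins.** Put $\vartheta=\sum_lf_a(y_l)-2qB_0\delta$. Let $\pi(b)$ be the probability that a probe of arm $b$ scores at least $\vartheta$ in $Q$. An accurate probe of $a$ does so, and hence $\pi(a)\ge0.98$ by Lemma 1.

Let $\pi_j=0.8+0.1\cdot2^{-j}$, so that $\tau_j$ is the midpoint of $\pi_j$ and $\pi_{j-1}$. Say that an arm *passes* round $j$ if its ranking statistic is at least $\vartheta$. Put $e_j=\exp(-n_j4^{-j}/200)$. By Hoeffding's inequality, an arm with $\pi\ge\pi_{j-1}$ fails to pass with probability at most $e_j$. Likewise, an arm with $\pi<\pi_j$ passes with probability at most $e_j$.

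Suppose the list entering round $j$ contains an arm with $\pi\ge\pi_{j-1}$. Suppose also that this arm passes, and that fewer than $k_j$ arms with $\pi<\pi_j$ pass. Either this arm is kept, or all $k_j$ kept arms pass. In both cases an arm with $\pi\ge\pi_j$ is kept.

By Markov's inequality, this inductive step fails with probability at most
$$e_j(1+K/k_j)\le2\cdot64^j\lambda_{r-j}^2e_j\le2\cdot64^j\exp\!\big((2-C_2j/200)\lambda_{r-j+1}\big).$$
For large $C_2$ these probabilities sum to at most $1/4$. So the winner has $\pi\ge0.8$ with probability at least $3/4$.

**Such an arm is good at $x$.** Let $\pi(b)\ge0.8$. By Lemma 1(2), with probability at least $0.79$ a probe of $b$ is accurate and scores at least $\vartheta$. Therefore
$$\sum_l(f_b-f_a)(y_l)\ge-2qB_0\delta.$$
Each summand is at most $\Delta_a(y_l)\le(1+2L)\delta$. So each is $O(\delta)$ in absolute value.

On $Q\cap\mathcal X$, the function $f_b-f_a$ is within $2L'\delta$ of a polynomial $\theta^\top\Phi$. This polynomial is $O(\delta)$ at the anchors, so Cramer's rule gives $|\theta|=O(\delta)$. Hence $f_b(x)\ge f_a(x)-O(\delta)$.

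**Conclusion.** For an arm in round $r$ with $\pi\ge0.8$, the probability that fewer than half of its probes are accurate is at most $\exp(-2(0.29)^2n_r)\le1/(4K)$. So, with conditional probability at least $1-\frac14-\frac14-0.02$, all of the following hold:

* the winner $b$ has $\pi(b)\ge0.8$;
* $V(x)\ge f_b(x)-2B_0\delta$;
* the first probe of $a$ is accurate.

This proves the claim with $c_1=2^{-d}c_2^q/6$. ∎

### 2.3 Epochs

At each level $u$, the epoch runs $J_u=\lceil C_3\log(4u)\rceil$ trials. We choose $C_3$ so that $(1-c_1)^{J_u}\le u^{-\nu}/2$.

Batch $j$ of the epoch consists of round $j$ of all these trials, on disjoint time steps. Its length is deterministic. Given the old state, the trials are independent.

The new state is
$$\ell_a(x)=\max\big(0,\max_{\text{trials}}F_a(x)\big),\qquad v(x)=\max\big(0,\max_{\text{trials}}V(x)\big).$$
The arm $g(x)$ is the winner $b(x)$ of a trial that maximizes $V(x)$.

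Let $C_4=2\sum_{u=1,2,4,\dots}J_u/u<\infty$. Call a random state *$\varepsilon$-good* if the following hold for all $x\in\mathcal X$, all $a$, and all $z\ge1$.

* **(I1)** $\mathbb P(\ell_a(x)>f_a(x)+z\varepsilon)+\mathbb P(v(x)>f_{g(x)}(x)+z\varepsilon)\le C_4z^{-\nu}$.
* **(I2)** If $x\in S_a$ and $\Delta_a(x)\le z\varepsilon$, then $\mathbb P\big(\min(\ell_a(x),v(x))<f_a(x)-2Bz\varepsilon\big)\le z^{-\nu}$.

These probabilities are unconditional. The initial state $\ell_a=v=0$, $g=1$ is $1$-good.

**Lemma 3.** For a suitable constant $H$, an epoch turns an $\varepsilon'$-good state into an $\varepsilon$-good state.

*Proof.* Property (I1) follows from Lemma 2(1), since $\sum_u2J_u(u+z)^{-\nu-1}\le C_4z^{-\nu}$.

For (I2), choose $H_0\ge1+2L$ with $H_0^\nu\ge4(C_4+1)$, and set $H=(2B+2)H_0$. Let $u$ be the power of two in $[z,2z)$. If $u\varepsilon>1$, then $f_a(x)-2Bz\varepsilon<0$ and there is nothing to prove.

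Otherwise $u$ is a level. By (A3), there is a set $G_0\subset S_a\cap\mathbb B(x,w)$ with $\mu(G_0)\ge c_0w^d$ on which
$$\Delta_a\le(1+2L)u\varepsilon\le H_0u\varepsilon'.$$

Fix $y\in G_0$, and apply (I1) and (I2) to the old state with $H_0u$ in place of $z$. Except with probability $(C_4+1)(H_0u)^{-\nu}\le u^{-\nu}/4$,
$$v'(y)-\ell_a'(y)\le\Delta_a(y)+(2B+1)H_0u\varepsilon'\le Hu\varepsilon'.$$
That is, $y\in E_a(u)$.

By Fubini's theorem and Markov's inequality, $G=G_0\cap E_a(u)$ has $\mu(G)\ge\mu(G_0)/2$ except with probability $u^{-\nu}/2$. When it does, Lemma 2(2) applies to each of the $J_u$ trials at level $u$. All of them fail with probability at most $u^{-\nu}/2$.

Since $Bu\varepsilon\le2Bz\varepsilon$ and $u\ge z$, (I2) follows. ∎

**Lemma 4.** Suppose the old state is $\varepsilon'$-good. Then playing $g'$ has expected regret at most $C(\varepsilon')^{1+\alpha}$ per step. The epoch has expected regret at most
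$$CK\lambda_r\,\varepsilon^{-p}(\varepsilon')^{1+\alpha}.$$

*Proof.* Almost every $x$ lies in $S_{a^*}$ for an arm $a^*$ that is optimal at $x$. Fix such an $x$, an arm $a$, and $z\ge1$. Except with probability $(C_4+1)z^{-\nu}$,
$$f_{a^*}(x)-2Bz\varepsilon'\le v'(x)\le f_{g'(x)}(x)+z\varepsilon',\qquad\ell_a'(x)\le f_a(x)+z\varepsilon'.$$

Fix a level $u$, put $\eta=u\varepsilon'$, and define
$$Z_0=\Delta_{g'(x)}(x),\qquad Z_a=\Delta_a(x)\mathbf 1\{x\in E_a(u)\}.$$
By the preceding inequalities, each of these variables satisfies $\mathbb P(Z>Cz\eta)\le Cz^{-2p}$ for all $z\ge1$. Each is also either $0$ or at least $\Delta(x)$. Integrating the tail gives
$$(\mathbb EZ^2)^{1/2}\le\omega_u(x):=C\eta\min(1,\eta/\Delta(x))^{p-1}.$$

Since $p-1-\alpha\ge1$, (A2) yields
$$\int\omega_u\,d\mu\le C\eta\sum_{j\ge0}2^{-j(p-1)}(2^j\eta)^\alpha\le C\eta^{1+\alpha}.$$
Taking $u=1$ and $Z=Z_0$ proves the first claim.

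Next consider round $j$ of a trial at level $u$. Let $\mathcal L(x)$ be the list in the cube containing $x$. It may depend on the $Z_a$, but it has exactly $k_{j-1}$ elements. So Cauchy–Schwarz gives
$$\mathbb E\sum_{a\in\mathcal L(x)}(Z_a+Z_0)\le2\sqrt{Kk_{j-1}}\;\omega_u(x).$$

The contexts in round $j$ are independent of the partition, the lists and the old state. By (1), the trial therefore has regret at most $CN_uK\lambda_r(u\varepsilon')^{1+\alpha}$. Summing over all trials gives
$$CK\lambda_r\varepsilon^{-p}(\varepsilon')^{1+\alpha}\sum_{u=1,2,4,\dots}u^{1+\alpha-p}\log^2(4u),$$
and this series converges. ∎

### 2.4 The schedule

**Proposition 5.** Let $m\ge1$ and $r_1,\dots,r_{m-1}\in\{1,\dots,r^*\}$. There is a fixed-grid policy with at most $1+\sum_jr_j$ batches and regret at most $Cb$, where
$$b=K\Big(\frac TK\prod_{j=1}^{m-1}\lambda_{r_j}^{\gamma^j}\Big)^{h_m}.$$

*Proof.* Put $s_0=1$ and
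$$s_i=\frac{2^{-(m-i)}\,b\,s_{i-1}^\gamma}{K\lambda_{r_{m-i}}}\qquad(1\le i<m).$$
Epoch $i$ has accuracy $s_i^{-1/p}$ and uses $r_{m-i}$ batches. We skip it unless $s_i$ exceeds all of $s_0,\dots,s_{i-1}$. After the epochs, one last batch plays $g$. The policy stops at time $T$ even if the schedule is unfinished, which only reduces the regret.

By Lemma 3, the state before epoch $i$ is $\varepsilon'$-good, where the current accuracy satisfies $\varepsilon'\le s_{i-1}^{-1/p}$. By Lemma 4, epoch $i$ costs at most
$$CK\lambda_{r_{m-i}}s_is_{i-1}^{-\gamma}=C2^{-(m-i)}b.$$
These costs sum to $O(b)$.

Since $\sum_{j=1}^{m-1}\gamma^j=1/h_m-1$, unrolling the recursion gives
$$s_{m-1}^\gamma=\prod_{j=1}^{m-1}\Big(\frac{2^{-j}b}{K\lambda_{r_j}}\Big)^{\gamma^j}=\frac Tb\,2^{-\sum_{j<m}j\gamma^j}\ge c\,\frac Tb.$$
So the last batch costs at most $CTs_{m-1}^{-\gamma}\le Cb$. ∎

**Upper bounds in Theorem 1.** For (a) and (b), take $m=M$ and all $r_j=1$. Then $b=(K\lambda_1)^{1-h}T^h$.

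For (c), take $m=\lceil M^*\rceil+1$. Then $\gamma^m\log(T/K)\le1$, so $(T/K)^{h_m}\le e(T/K)^{1-\gamma}$. Let $r_j$ be the least $r\ge1$ with $\log\lambda_r\le\gamma^{-j/2}$. Then
$$\sum_j\gamma^j\log\lambda_{r_j}\le\sum_j\gamma^{j/2}=O(1),$$
so $b=O(K^\gamma T^{1-\gamma})$.

The number of batches exceeds $m$ by at most
$$\sum_j(r_j-1)\le\sum_{r\ge1}\#\{j\ge1:\gamma^{-j/2}<\log\lambda_r\}\le\frac2{\log(1/\gamma)}\sum_{r\ge2}\log\lambda_r\le C\lambda_3.$$
The last step uses $\log\lambda_{r+1}\le\frac12\log\lambda_r$ and $\log\lambda_2\le\lambda_3$. ∎

**Proof of Theorem 2.** The constants of the algorithm do not depend on $\alpha$ or $D$. Only the schedule uses $\alpha$. Use the schedule of part (c) for $\bar\alpha=d/\beta$, whose exponent is $\bar\gamma$.

An epoch with accuracy $\varepsilon'$ lasts at least $K(\varepsilon')^{-p}$ steps. So every accuracy reached by time $T$, including the initial one, satisfies $(\varepsilon')^{-p}\le T/K$. It follows that
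$$(\varepsilon')^{1+\alpha}\le(T/K)^{\bar\gamma-\gamma}(\varepsilon')^{1+\bar\alpha}.$$
Insert this into Lemma 4 and sum as in Proposition 5. The regret is at most $C(T/K)^{\bar\gamma-\gamma}K^{\bar\gamma}T^{1-\bar\gamma}=CK^\gamma T^{1-\gamma}$. ∎

## 3. Lower bounds

Notation introduced in Section 2 is not used here.

### 3.1 The instances

Let $\omega_l\ge0$, for integers $l\ge0$, be finitely supported weights with $\sum_l\omega_l\le1$. For each $l$, take $\lceil\omega_l2^{l(d-\alpha\beta)}\rceil$ dyadic cubes of side $2^{-l-2}$. We call these the *cells of order $l$*. Their total volume is at most $3\cdot4^{-d}<1$. So they can be packed in $[0,1]^d$ with disjoint interiors, largest first.

For a cell $Q$ of order $l$ with centre $x_Q$, put $\rho=2^{-l-4}$. Let $U_Q$ be the open ball of radius $\rho$ about $x_Q$, and let
$$\psi_Q(x)=c_L\rho^\beta\big(1-|x-x_Q|^2/\rho^2\big)_+^\beta,$$
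where $c_L\le1/4$ is a small constant.

If $\alpha\beta\le1$, let $\mu$ be uniform on $[0,1]^d$. Otherwise let $\mu$ be uniform on $[0,1]^d$ with all the shells $\{\rho/2<|x-x_Q|<\rho\}$ removed. In both cases its density on its support is between $1$ and $2$.

An instance is specified by a set of *active* cells and a *label* $a_Q\in\{1,\dots,K\}$ for each active cell. Rewards are Bernoulli with means
$$f_a=\tfrac12+\sum_{Q\text{ active},\ a_Q=a}\psi_Q.$$
When $\alpha\beta=d$, we allow at most one active cell. The law $\mu$ does not depend on which cells are active.

**Verification of (A1).** Let $k=\lceil\beta\rceil-1$. The $k$th derivatives of $(1-|x|^2)_+^\beta$ are $(\beta-k)$-Hölder. By scaling, those of $\psi_Q$ have Hölder constant $O(c_L)$. Summing over disjoint supports at most doubles this constant. Taylor's theorem gives (A1) for small $c_L$.

**Verification of (A2).** A cell of order $l$ satisfies
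$$\mu(0<\psi_Q\le\delta)\le C2^{-ld}(2^{l\beta}\delta)^\alpha.$$
For $\alpha\beta\le1$, this follows from $\mathrm{Leb}\{0<(1-|x|^2)_+^\beta\le y\}\le C\min(1,y^{1/\beta})\le Cy^\alpha$. Otherwise it follows from $\psi_Q\ge c2^{-l\beta}$ on $U_Q\cap\mathcal X$.

This settles the case $\alpha\beta=d$, where at most one cell is active. For $\alpha\beta<d$, summing over all cells gives
$$C\delta^\alpha\sum_l\big(\omega_l+2^{-l(d-\alpha\beta)}\big)\le C\delta^\alpha.$$

**Verification of (A3).** Take $S_a=\{x\in\mathcal X:\Delta_a(x)=0\}$. It contains $Z=[0,1]^d\setminus\bigcup_QU_Q$. We first show that $\mathrm{Leb}(Z\cap\mathbb B(x,w))\ge cw^d$ for $x\in Z$ and $w\le1$. Consider the cells whose ball $U_Q$ meets $\mathbb B(x,w/2)$.

* Suppose they all have diameter at most $w/2$. Then they lie in $\mathbb B(x,w)$, and at least half of each belongs to $Z$. Hence $\mathrm{Leb}([0,1]^d\cap\mathbb B(x,w/2))\le2\,\mathrm{Leb}(Z\cap\mathbb B(x,w))$.
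* Suppose one has larger diameter. Then $\partial U_Q$ has a point within $w/2$ of $x$. The ball of radius $\min(w/4,\rho/2)\ge cw$ that is externally tangent to $U_Q$ at that point lies in $Z\cap\mathbb B(x,w)$.

If $x\in S_a\setminus Z$, then $x$ lies in some $U_Q\cap\mathcal X$. This set is a ball of radius at least $\rho/2$ contained in $S_a$, which suffices when $w\le2\rho$. When $w>2\rho$, the ball $\mathbb B(x,w)$ contains a ball of radius $w/2$ centred in $Z$.

**Two estimates.** With $s_l=2^{l(2\beta+d)}$, the definitions give
$$4\int\psi_Q^2\,d\mu\le\frac1{s_l}\quad(Q\text{ of order }l),\qquad\sum_{Q\text{ of order }l}\int\psi_Q\,d\mu\ge c\,\omega_ls_l^{-\gamma}.\tag{2}$$

### 3.2 One cell

Fix a policy, and give the active cells independent uniform labels. Fix an active cell $Q$ of order $l$. Let $\mathbb P_a$ be the law of the game given $a_Q=a$, and let $\bar{\mathbb P}=K^{-1}\sum_a\mathbb P_a$. Let $\mathbb P_0$ be the law when $Q$ is made inactive.

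Let $\mathcal F_n$ be generated by the policy's randomness, the other labels, all $T$ contexts, and $Y_1,\dots,Y_n$.

**Lemma 6.** Fix a time $t\le T$ and $0<\eta<1$. Let $\sigma'\le\sigma<t$ be stopping times with
$$\sigma'\le\eta^2Ks_l,\qquad\sigma\le\eta^2K\lambda_1s_l.$$
Suppose that $\sigma$ and $A_1,\dots,A_\sigma$ are $\mathcal F_{\sigma'}$-measurable. Let $E\in\mathcal F_\sigma$ be determined by the policy's randomness and the observations before time $t$. Suppose that $A_t$ is $\mathcal F_\sigma$-measurable on $E$. Then, for almost every $x$,
$$\bar{\mathbb P}(E,\ A_t\ne a_Q\mid X_t=x)\ge\tfrac12\max\big(\bar{\mathbb P}(E),\mathbb P_0(E)\big)-10\sqrt\eta.$$

*Proof.* Condition on $X_t=x$ throughout. This changes neither the probabilities of $E$ nor the law of the earlier contexts.

Put $\iota_n=4\psi_Q(X_n)^2\le1/4$ and $I_a(n)=\sum_{k\le n}\iota_k\mathbf 1\{A_k=a\}$. By (2),
$$\sum_a\mathbb E_0I_a(\sigma')\le\eta^2K,\qquad\sum_a\mathbb E_0I_a(\sigma)\le\eta^2K\lambda_1.$$

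The Kullback–Leibler divergence from $\mathrm{Ber}(\frac12)$ to $\mathrm{Ber}(\frac12+\psi_Q(X_n))$ is $-\frac12\log(1-\iota_n)\le\iota_n$. Apply the chain rule, Pinsker's inequality and Jensen's inequality. They show that the total variation distance between $\mathbb P_0$ and $\mathbb P_a$ on $\mathcal F_{\sigma'}$ is at most $\eta$ on average over $a$.

The event $G_a=\{I_a(\sigma)\le\eta\lambda_1\}$ belongs to $\mathcal F_{\sigma'}$. Markov's inequality gives $K^{-1}\sum_a\mathbb P_0(G_a^c)\le\eta$. Hence
$$K^{-1}\sum_a\mathbb P_a(G_a^c)\le2\eta.\tag{3}$$

The density of $\mathbb P_a$ with respect to $\mathbb P_0$ on $\mathcal F_\sigma$ is
$$L_a=\prod_{n\le\sigma:\,A_n=a}\big(1+2\psi_Q(X_n)(2Y_n-1)\big).$$
Let $\tilde L_a$ be the same product restricted to those $n$ with $I_a(n)\le\eta\lambda_1$. This restriction is predictable. So $\tilde L_a$ is the terminal value of a $\mathbb P_0$-martingale with mean one.

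Each included factor has conditional second moment $1+\iota_n\le e^{\iota_n}$. Therefore, using convexity in $\eta$,
$$\mathbb E_0\tilde L_a^2\le e^{\eta\lambda_1}\le1+\eta(e^{\lambda_1}-1)\le1+\eta K.$$
The martingales for different arms never move at the same time, so they are uncorrelated. It follows that
$$\frac1K\mathbb E_0\Big|\sum_a(\tilde L_a-1)\Big|\le\sqrt\eta,\qquad\frac1K\mathbb E_0\max_a|\tilde L_a-1|\le\sqrt\eta.\tag{4}$$

The variables $L_a$ and $\tilde L_a$ are nonnegative, have mean one, and agree on $G_a$. So $\mathbb E_0|L_a-\tilde L_a|\le2\mathbb P_a(G_a^c)$. Combining this with (3) and (4) gives
$$|\bar{\mathbb P}(E)-\mathbb P_0(E)|\le5\sqrt\eta,$$
$$\bar{\mathbb P}(E,\ A_t=a_Q)=\frac1K\mathbb E_0[\mathbf 1_EL_{A_t}]\le\frac{\mathbb P_0(E)}K+5\sqrt\eta.$$
Since $K\ge2$, these two inequalities imply the lemma. ∎

If $X_t\in Q$ and $A_t\ne a_Q$, the regret at time $t$ is $\psi_Q(X_t)$. Suppose the conditional probability in Lemma 6 is at least $\xi$ for every cell of order $l$. Then (2) shows that
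$$\text{the expected regret at time }t\text{ is at least }c\,\xi\,\omega_ls_l^{-\gamma}.\tag{5}$$

**The online bound.** Let $l$ be least with $s_l\ge40^4T/K$. Put $\omega_l=1$ and make all cells active. (There is only one cell if $\alpha\beta=d$.) For each $t$, apply Lemma 6 with $\eta=40^{-2}$, $\sigma'=\sigma=t-1$, and $E$ the whole space. Then (5) holds with $\xi=1/4$, so
$$R^*(T,M,K)\ge cK^\gamma T^{1-\gamma}\qquad\text{for every }M.\tag{6}$$
This is the lower bound in Theorem 1(c).

### 3.3 Adaptive grids

**Proposition 7.** Let $W=64^{1/(1-\gamma)}$, let $\Lambda\in\{K,K\lambda_1\}$, and put $b=(T/\Lambda)^{h_M}$. If
$$b^{\gamma^{M-1}}\ge\max(2W,\Lambda/K),$$
then $R^*(T,M,K)\ge c\Lambda b$.

*Proof.*

**A reference grid.** Put $x_0=1$ and $x_i=bx_{i-1}^\gamma$. Then $x_M=T/\Lambda$, and
$$x_i/x_{i-1}=b^{\gamma^{i-1}}\ge\max(2W,\Lambda/K)\qquad(1\le i\le M).$$
Define
$$T_i=\tfrac12\Lambda x_iW^{M-i}\qquad(0\le i\le M).$$
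Then $1\le T_{i-1}\le T_i/2$ and $T_M=T/2$.

Let $i^*$ be the first $i$ with $t_i>T_i$. It exists because $t_M=T$. Put $\sigma_{-1}=0$ and $\sigma_j=t_{\min(j,i^*-1)}$ for $j\ge0$, so that $\sigma_j\le T_j$ for $j\ge0$.

Each endpoint is chosen at the preceding endpoint. Hence each $\sigma_j$ is a stopping time, and both $\sigma_j$ and the actions up to $\sigma_j$ are $\mathcal F_{\sigma_{j-1}}$-measurable.

**Weights and scales.** For $1\le i\le M$, put
$$\xi_i=2^{-(M-i+1)},\qquad\eta_i=(\xi_i/40)^2.$$
Let $l_i$ be least with
$$s_{l_i}\ge\eta_i^{-2}W^{M-i+2}x_{i-1}.$$
Build the cells of Section 3.1 with weights $\omega_l=\sum_{i:\,l_i=l}\xi_i$.

**The prior.** Define a reference law $\mathbb Q$ as follows. If $\alpha\beta<d$, all cells are active, with independent uniform labels. If $\alpha\beta=d$, no cell is active. Since $\sum_i\xi_i<1$, there is an $i$ for which the event $E=\{i^*=i\}$ has $\mathbb Q(E)\ge\xi_i$. Fix this $i$.

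If $\alpha\beta<d$, we run the policy under the prior that defines $\mathbb Q$. If $\alpha\beta=d$, we activate only the unique cell of order $l_i$ and give it a uniform label. For each cell of order $l_i$, the law $\mathbb Q$ equals $\bar{\mathbb P}$ in the first case and $\mathbb P_0$ in the second.

**Applying Lemma 6.** Fix an integer $t\in(T_{i-1},T_i]$, and take $\sigma=\sigma_{i-1}<t$. The event $E$ is determined at time $\sigma$. On $E$, time $t$ lies in batch $i$, so $A_t$ is $\mathcal F_\sigma$-measurable there. Also
$$\sigma\le T_{i-1}\le\eta_i^2\Lambda s_{l_i}.$$

If $\Lambda=K$, take $\sigma'=\sigma$. Otherwise take $\sigma'=\sigma_{i-2}$. This is zero when $i=1$. When $i\ge2$, it satisfies
$$\sigma'\le T_{i-2}\le K\lambda_1x_{i-2}W^{M-i+2}\le Kx_{i-1}W^{M-i+2}\le\eta_i^2Ks_{l_i}.$$
So Lemma 6 applies. It gives a conditional error probability of at least $\xi_i/2-10\sqrt{\eta_i}=\xi_i/4$.

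**Summing.** There are at least $T_i/3$ such times $t$. Write $j=M-i$. By (5) and the minimality of $l_i$, the regret averaged over the prior is at least
$$cT_i\,\xi_i^2s_{l_i}^{-\gamma}\ \ge\ c\Lambda\frac{x_i}{x_{i-1}^\gamma}\,W^{(1-\gamma)j}\,\xi_i^{2+4\gamma}\ \ge\ c\Lambda b\cdot64^j\,2^{-6(j+1)}=\frac c{64}\Lambda b.$$
Some instance in the support of the prior has at least this regret. ∎

**Lower bound in Theorem 1(a).** Take $\Lambda=K$. If $b^{\gamma^{M-1}}\ge2W$, apply Proposition 7. Otherwise
$$b=(T/K)^{1-\gamma}\,b^{\gamma^M}\le2W(T/K)^{1-\gamma},$$
and (6) gives the claim.

**Lower bound in Theorem 1(b).** If $\lambda_1<2W$, the claim follows from (a). Otherwise take $\Lambda=K\lambda_1$. We have $\log(T/\Lambda)\ge\log(eT/K)-2\lambda_2$ and $\lambda_2\le e^{\lambda_3}$. For large $C_0$, the hypothesis $M\le M^*-C_0\lambda_3$ therefore gives
$$\gamma^M\log(T/\Lambda)\ge\gamma^{-C_0\lambda_3}-2\lambda_2\ge\frac{\lambda_2}{1-\gamma}.$$
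Since $h_M\ge1-\gamma$, it follows that $b^{\gamma^{M-1}}\ge e^{\lambda_2}\ge\lambda_1\ge2W$. Proposition 7 now yields $R^*\ge c(K\lambda_1)^{1-h}T^h$. This completes the proof of Theorem 1. ∎
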